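\documentclass{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{\mathcal G}
\newcommand{\h}{\mathcal H}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{The Lie Bialgebra of Graphs by Counting Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{17B62, 17B70, 57M15}

\begin{abstract}
Conant and Vogtmann defined a bracket and a cobracket on Kontsevich's
commutative graph complex, and proved that the connected graphs without
separating edges span a graded Lie bialgebra. We give a short,
self-contained proof of this theorem. Contracting all pairs of half-edges
defines an operator $D$ of square zero. Apply $D^2$ to a product of one, two
or three such graphs, and keep the terms with three, two or one components
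respectively. The resulting identities are the co-Jacobi identity, the
compatibility relation and the Jacobi identity. No classification of
separating pairs of half-edges is needed.
\end{abstract}

\maketitle

\section{Introduction}

Kontsevich \cite{K1,K2} introduced complexes of graphs in order to compute
the homology of certain infinite dimensional Lie algebras. In the
commutative case the complex $\g$ is spanned by oriented graphs, and its
differential $\partial_E$ collapses one edge at a time. Conant and Vogtmann
\cite{CV} found a second differential $\partial_H$, which contracts two
half-edges lying on different edges. Contractions between two graphs define
a bracket, and contractions which split a graph define a cobracket. The main
theorem of \cite{CV} says that, after a shift of degree, these operations
make the subcomplex $\h$ of one-particle irreducible graphs a graded Lie
bialgebra. We reprove this as Theorem~\ref{main} below.

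The proof in \cite{CV} uses a different argument for each axiom. The Jacobi
identity comes from $\partial_H^2=0$ or from a direct cancellation. The
co-Jacobi identity is proved, on all of $\g$, by constructing an adjoint of
$\partial_H$ and counting automorphisms. Compatibility is proved by listing
five positions that a separating pair of half-edges can occupy in a term of
the bracket, and finding a cancelling term for each.

Conant \cite{C} extended the operations to cyclic operads. He described the
cobracket of a connected graph as the two-component part of a contraction
operator, as we do, and proved the co-Jacobi identity by studying
configurations of polygons; for compatibility he refers to \cite{CV}.
Conant, Gerlits and Vogtmann \cite{CGV} obtained a Lie bialgebra structure
on the quotient of the connected complex by graphs with cut vertices. The
work closest to ours is that of Gan \cite{G}, who deduces the theorem from
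the stronger statement that all of $\g$ is a strong homotopy Lie bialgebra.
His homotopy for the compatibility relation vanishes as soon as one of its
arguments is irreducible. His identities are proved by a sign-reversing
involution defined in five cases, the first three of which split into
thirteen subcases.

We use a single cancellation: the sum $D=\partial_H-\partial_E$ of all
contractions has square zero. It follows formally that
$$D[X,Y]+[DX,Y]+(-1)^x[X,DY]=0,$$
where $x$ is the number of vertices of $X$. Now bracketing with an
irreducible graph preserves the number of components of \emph{every} graph.
So if $X$ and $Y$ are irreducible, taking the two-component part of this
equation just replaces $D$ by the cobracket, and this is the compatibility
relation. The other two axioms are read off from $D^2=0$ in the same way.

Several ingredients are borrowed. The operations, the anticommutation of
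contractions and the fact that $\h$ is closed under the operations are from
\cite{CV}. Our description of orientations is a standard one; compare
\cite[\S2.3.1]{CV2}. The displayed identity holds in any Batalin-Vilkovisky
algebra and goes back to Koszul \cite{Kos}, and its two-component part
corresponds to Gan's relation with two inputs and two outputs. Sorting a
square-zero operator on a symmetric algebra by word length is familiar from
the theory of involutive Lie bialgebras (see, for example, \cite[\S2]{PP}).
That theory does not apply directly, because $D$ does not preserve the
algebra generated by $\h$. What we add is the observation that
Lemma~\ref{insert} lets one do the sorting in $\g$ instead, which removes
the case analyses of \cite{CV} and \cite{G}. Everything we use is proved
below, including the signs.

\section{Graphs and contractions}

We work over a field of characteristic zero. A \emph{graph} is a finite set
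of \emph{half-edges}, partitioned into \emph{vertices} of size at least
three, and also into \emph{edges} of size two. We regard it as a
1-dimensional complex in the usual way. The vertex containing $h$ is $v(h)$,
and the edge containing $h$ is $e(h)=\{h,\bar h\}$.

An \emph{orientation} is a signed word in which each vertex and each
half-edge occurs once, subject to the rule that permuting the letters
multiplies the word by the sign of the permutation. This is equivalent to
the convention of \cite{CV}: an ordering $v_1,\dots,v_n$ of the vertices,
together with arrows from $h_i$ to $\bar h_i$ on the edges, corresponds to
the word $v_1\cdots v_n\,h_1\bar h_1\cdots h_m\bar h_m$.

Let $\g$ be the span of the isomorphism classes of oriented graphs, with
reversal of orientation identified with multiplication by $-1$. It is graded
by the number of vertices. Throughout, the degrees of $A,B,X,\dots$ are
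written $a,b,x,\dots$. Disjoint union, with concatenation of words, is a
product on $\g$. A graph has an even number of half-edges, so
$AB=(-1)^{ab}BA$. Decomposing graphs into components gives
$$\g=\bigoplus_{n\ge0}\g^{(n)},\qquad \g^{(n)}=S^n\g^{(1)},$$
where $\g^{(n)}$ is spanned by the graphs with $n$ components and $S^n$ is
the graded symmetric power. The projection of an element to $\g^{(n)}$ is its
\emph{$n$-component part}.

By a \emph{pair} we mean any set of two half-edges, possibly an edge.

\begin{definition}
Let $p=\{h,k\}$ be a pair in an oriented graph $X$. If $v(h)=v(k)$, put
$X_p=0$. Otherwise form $X_p$ by merging $v(h)$ with $v(k)$, discarding $h$
and $k$, and, unless $p$ is an edge, making $\bar p=\{\bar h,\bar k\}$ an
edge. To orient $X_p$, bring the three letters $v(h)\,k\,h$ to the front of
the word, erase them, and let the letter $v(k)$ stand for the merged vertex.
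Set
$$DX=\sum_p X_p,$$
summed over all pairs in $X$.
\end{definition}

Write $u=v(h)$ and $w=v(k)$. The rule is symmetric in $h$ and $k$, because
$ukhw=whku$. If $p$ is not an edge, the equality
$uw\,h\bar h\,\bar kk=ukh\,w\,\bar k\bar h$ shows that $X_p$ is the oriented
graph called $X_{hk}$ in \cite{CV}; the sum of these terms is $\partial_HX$.
If $p$ is an edge, the equality $uw\,hk=-ukh\,w$ shows that $X_p$ is minus
the usual edge collapse. Thus $D=\partial_H-\partial_E$.

The sum $DX$ respects isomorphisms and changes sign with the orientation, so
$D$ is well defined on $\g$. In particular the formula for $D$ is valid for
graphs with loops, although these are zero in $\g$. We keep such graphs in
intermediate steps, so that the next lemma holds without exceptions.

\begin{lemma}\label{square}
For disjoint pairs $p$ and $q$ we have $(X_p)_q=-(X_q)_p$. Hence $D^2=0$.
\end{lemma}

\begin{proof}
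Let $p=\{h,k\}$ and $q=\{r,s\}$. If one pair lies at a single vertex, or if
both pairs join the same two vertices, then both sides are zero by
definition. Otherwise the two sides have the same underlying graph. Its
vertices result from making both mergers. To find its edges, link the edges
of $X$ into chains by attaching $h$ to $k$ and $r$ to $s$, and take the two
end half-edges of each chain that is not closed.

At most one vertex meets both $p$ and $q$. If there is one, name the
half-edges so that it is $v(k)=v(s)$. The two orientations are then obtained
by erasing the disjoint blocks $v(h)\,k\,h$ and $v(r)\,s\,r$ in opposite
orders. Both blocks have odd length, so the orientations are opposite.

Finally, $D^2X$ is the sum of $(X_p)_q$ over all ordered choices of disjoint
$p$ and $q$.
\end{proof}

If $p=\{h,k\}$ is not an edge, let $X\langle p\rangle$ be the graph obtained
by replacing the edges $e(h)$ and $e(k)$ with $p$ and $\bar p$. When
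$v(h)\ne v(k)$, collapsing its edge $p$ gives the graph $X_p$.

\begin{lemma}\label{count}
A contraction replaces the one or two components meeting $p$ by one or two
components, and leaves the others alone. In particular it changes the number
of components by at most one.
\end{lemma}

\begin{proof}
Collapsing an edge does not affect components, so we may assume that $p$ is
not an edge and consider $X\langle p\rangle$. Any vertex in a component
meeting $p$ can be joined to an endpoint of $e(h)$ or $e(k)$ by a path using
neither of these edges. In $X\langle p\rangle$ it therefore lies in the
component of $p$ or in that of $\bar p$.
\end{proof}

A nonempty connected graph is \emph{one-particle irreducible}, or simply
\emph{irreducible}, if it has no separating edge; equivalently, if every edge
lies on a cycle. Let $\h\subset\g^{(1)}$ be the span of these graphs.
Crushing a subgraph to a point cannot create a separating edge, since a
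quotient of a connected space is connected. In particular
$\partial_E\h\subset\h$.

\section{Graded Lie bialgebras}

This section only converts the axioms into the form in which we shall prove
them. For a graded vector space $L$ we write $|u|$ for the degree of $u$, so
that $u\wedge v=-(-1)^{|u||v|}v\wedge u$ in $\Lambda^2L$.

\begin{definition}
A \emph{graded Lie bialgebra} is a graded Lie algebra $L$ with a linear map
$\delta\colon L\to\Lambda^2L$ of even degree such that
$$\delta^2u=0\qquad\text{and}\qquad
\delta[u,v]=\ad_u\delta v-(-1)^{|u||v|}\ad_v\delta u.$$
Here $\delta(u\wedge v)=\delta u\wedge v-u\wedge\delta v$ and
$\ad_w(u\wedge v)=[w,u]\wedge v+(-1)^{|w||u|}u\wedge[w,v]$.
\end{definition}

Let $V$ be a graded vector space with maps $[\cdot,\cdot]\colon S^2V\to V$
and $\theta\colon V\to S^2V$ of degree $-1$. Extend them to products by
\begin{align}
[X,AB]&=[X,A]B+(-1)^{(x-1)a}A[X,B],\qquad [A,X]=(-1)^{ax}[X,A],
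\label{leibniz}\\
\theta(AB)&=(\theta A)B+(-1)^aA\,\theta B.\label{thetader}
\end{align}
In $V[-1]$ an element $X\in V$ has degree $|X|=x-1$. As in \cite{CV},
identify $S^nV$ with $\Lambda^n(V[-1])$ for $n=2,3$ by
$$\phi(AB)=(-1)^aA\wedge B,\qquad \phi(ABC)=(-1)^bA\wedge B\wedge C,$$
and put $[X,Y]^\phi=(-1)^x[X,Y]$ and $\theta^\phi=\phi\theta$. These
operations have degrees $0$ and $-2$.

\begin{lemma}\label{shift}
Suppose that for all homogeneous $X,Y,Z\in V$,
\begin{gather}
(-1)^{xz}[[X,Y],Z]+(-1)^{yx}[[Y,Z],X]+(-1)^{zy}[[Z,X],Y]=0,\label{J}\\
\theta^2X=0,\label{coJ}\\
\theta[X,Y]+[\theta X,Y]+(-1)^x[X,\theta Y]=0.\label{compat}
\end{gather}
Then $(V[-1],[\cdot,\cdot]^\phi,\theta^\phi)$ is a graded Lie bialgebra.
\end{lemma}

\begin{proof}
The definitions give $[Y,X]^\phi=-(-1)^{|X||Y|}[X,Y]^\phi$ and
$$(-1)^{|X||Z|}[[X,Y]^\phi,Z]^\phi=(-1)^{x+y+z}(-1)^{xz}[[X,Y],Z],$$
so \eqref{J} makes $V[-1]$ a graded Lie algebra. For $A,B\in V$ they also
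give
\begin{align*}
\phi\theta(AB)&=(-1)^{a-1}\theta^\phi A\wedge B+(-1)^aA\wedge\theta^\phi B
 =-\theta^\phi\phi(AB),\\
\phi[X,AB]&=(-1)^{x+a-1}[X,A]\wedge B+(-1)^{xa}A\wedge[X,B]
 =-\ad_X\phi(AB).
\end{align*}
Applying $\phi$ to \eqref{coJ} and $(-1)^x\phi$ to \eqref{compat} now yields
the two remaining axioms.
\end{proof}

\section{Products and the bracket}

\begin{definition}
The \emph{bracket} of oriented graphs $A$ and $B$ is
$$[A,B]=\sum_{h\in A,\ k\in B}(AB)_{\{h,k\}}.$$
\end{definition}

If $p$ lies in $A$ then $(AB)_p=A_pB$. By graded commutativity, if $p$ lies
in $B$ then $(AB)_p=(-1)^aAB_p$. Sorting pairs according to the factors they
meet, we obtain \eqref{leibniz} on all of $\g$, as well as
\begin{equation}\label{product}
D(AB)=(DA)B+(-1)^aA\,DB+[A,B].
\end{equation}

\begin{lemma}\label{derivation}
For all graphs $A$ and $B$,
$$D[A,B]+[DA,B]+(-1)^a[A,DB]=0.$$
\end{lemma}

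\begin{proof}
Apply $D$ to \eqref{product}, and expand the first two terms on the right by
\eqref{product} again. The terms containing $D^2$ vanish, and $(DA)(DB)$
occurs twice, with signs $(-1)^{a-1}$ and $(-1)^a$.
\end{proof}

\begin{lemma}\label{insert}
Let $Y$ be irreducible and let $A$ be any graph. Every term of $[A,Y]$ has
as many components as $A$. If $A$ is irreducible, then so is every term.
\end{lemma}

\begin{proof}
Let $p=\{h,k\}$ with $h\in A$ and $k\in Y$. It suffices to prove both claims
for $(AY)\langle p\rangle$. This graph is $A$ with the connected graph
$Y-e(k)$ inserted in the middle of $e(h)$, which proves the first claim.

Suppose that $A$ is irreducible too. A cycle of $A$ through $e(h)$ can be
rerouted along $p$, $\bar p$ and a path in $Y-e(k)$. The same holds with $A$
and $Y$ exchanged, and all other cycles are undisturbed. Hence every edge of
$(AY)\langle p\rangle$ lies on a cycle.
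\end{proof}

\begin{proposition}\label{jacobi}
The bracket preserves $\h$ and satisfies \eqref{J} there.
\end{proposition}

\begin{proof}
The first claim is part of Lemma~\ref{insert}. Let $X,Y,Z$ be irreducible.
Apart from terms with at least three components, $D(XYZ)$ equals
$$[X,Y]Z+(-1)^{x(y+z)}[Y,Z]X+(-1)^{z(x+y)}[Z,X]Y.$$
Apply $D$ and take the one-component part. The omitted terms contribute
nothing, by Lemma~\ref{count}. For irreducible $A$ and $B$ the one-component
part of $D(AB)$ is $[A,B]$, by \eqref{product} and Lemma~\ref{insert}. So
the one-component part of $D^2(XYZ)=0$ is \eqref{J} multiplied by
$(-1)^{xz}$.
\end{proof}

\section{Components and the cobracket}

\begin{definition}
For $A\in\g^{(n)}$, let $\theta A$ be the $(n+1)$-component part of $DA$.
The \emph{cobracket} is the restriction
$\theta\colon\g^{(1)}\to\g^{(2)}=S^2\g^{(1)}$.
\end{definition}

Thus for connected $X$, the element $\theta X$ is the sum of the
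disconnected graphs $X_p$. This is the cobracket of \cite[\S5]{CV}, where a
term $X_p=AB$ is written $A\odot B$. By Lemma~\ref{count} a pair meeting two
different components cannot increase the number of components. Hence the
bracket term in \eqref{product} contributes nothing to $\theta(AB)$, and
$\theta$ satisfies \eqref{thetader}.

\begin{proposition}\label{cojacobi}
We have $\theta^2=0$ and $\theta\h\subset S^2\h$.
\end{proposition}

\begin{proof}
If $A\in\g^{(n)}$, then by Lemma~\ref{count} the $(n+2)$-component part of
$D^2A=0$ is $\theta^2A$.

Now let $X$ be irreducible and $X_p$ disconnected, with $p=\{h,k\}$. By the
proof of Lemma~\ref{count}, $X\langle p\rangle$ has two components, $A$
containing $p$ and $B$ containing $\bar p$. So $X$ consists of $A-p$ and
$B-\bar p$, joined by $e(h)$ and $e(k)$. Crushing $B-\bar p$ to a point
turns $X$ into $A$ with the edge $p$ subdivided. Therefore $A$ is
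irreducible, and symmetrically so is $B$. Collapsing $p$ preserves this.
\end{proof}

\section{Compatibility on irreducible graphs}

\begin{theorem}[Conant-Vogtmann]\label{main}
The operations $[\cdot,\cdot]^\phi$ and $\theta^\phi$ make $\h[-1]$ a graded
Lie bialgebra.
\end{theorem}

\begin{proof}
By Lemma~\ref{shift} and Propositions~\ref{jacobi} and~\ref{cojacobi}, only
\eqref{compat} remains. Let $X$ and $Y$ be irreducible, and take the
two-component part of the identity
$$D[X,Y]+[DX,Y]+(-1)^x[X,DY]=0$$
of Lemma~\ref{derivation}. Since $[X,Y]\in\g^{(1)}$, the first term gives
$\theta[X,Y]$. By Lemma~\ref{insert} the maps $[\cdot,Y]$ and $[X,\cdot]$
preserve each $\g^{(n)}$, so the other two terms give $[\theta X,Y]$ and
$(-1)^x[X,\theta Y]$.
\end{proof}

\noindent{\bf Remark.}
The connected terms of $DX$ may have separating edges. This is why
Lemma~\ref{insert} places no condition on $A$: all we need to know about
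these terms is that they remain connected when bracketed with $Y$.

\section{The edge differential}

Although the theorem does not require it, Lemma~\ref{square} also recovers
the fact \cite[\S7]{CV} that both operations respect the differential of
$\h$.

\begin{proposition}
We have $\partial_E\theta+\theta\partial_E=0$ and
$$\partial_E[A,B]+[\partial_EA,B]+(-1)^a[A,\partial_EB]=0.$$
\end{proposition}

\begin{proof}
An edge of $X_p$ is either an edge of $X$ disjoint from $p$, or the new edge
$\bar p$. By Lemma~\ref{square}, the terms of $\partial_EDX$ of the first
kind cancel $D\partial_EX$, and those of the second kind cancel one another
under $p\leftrightarrow\bar p$. Thus $\partial_ED+D\partial_E=0$. Since
$\partial_E$ preserves the number of components, the first identity follows.
Since $\partial_E$ is a derivation of the product, the second follows by
applying $\partial_E$ to \eqref{product}.
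\end{proof}

\end{document}
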